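# QUASI-PARTICLE SPIN IN GAPPED QUANTUM HALL LIQUIDS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The spin of a quantum Hall quasi-particle can be defined from the angular momentum on a sphere, or from the density profile in the plane. I show that in any gapped liquid with short-range isotropic interactions in the lowest Landau level, flux insertion creates a localized quasi-hole and a localized quasi-electron, and I determine their local spins exactly. Screening is derived and not assumed. For the $V_1$ model at filling $1/3$, where the gap is known, the planar spins are $1/3$ and $-2/3$, in agreement with the values on the sphere.

## 1 Two definitions of a fractional spin

Rotations of the plane commute with each other, so nothing forces the spin of a two-dimensional particle to be quantized. The quasi-particles of the quantum Hall effect [1], which have fractional charge and statistics [2], should therefore also be able to carry fractional spin. There are two natural ways to measure it. I put $\hbar$ and the magnetic length equal to 1, count charge in units of the electron charge, and leave out the intrinsic spin of the electrons.

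The first way uses a sphere with $N$ electrons and $N_\phi$ flux quanta [3]. Adding or removing one flux quantum produces a multiplet of angular momentum $N/2$. Suppose this describes a point particle of charge $\mp\sigma$ in the monopole field. The radial angular momentum that the charge does not account for is then

$$S_{qh}=\tfrac12N-\tfrac12\sigma(N_\phi+1),\qquad S_{qe}=-\tfrac12N+\tfrac12\sigma(N_\phi-1). \tag{1}$$

For the Laughlin states, $N_\phi=m(N-1)$. If $\sigma=1/m$, the spins are $\pm\frac12-\frac1{2m}$ [4–6], and they obey the generalized spin-statistics relation

$$\tfrac12(S_{qh}+S_{qe})=\theta/2\pi,\qquad \theta=-\pi/m. \tag{2}$$

The second way uses the excess density $\delta\rho$ around a quasi-particle in the plane [6, 7],

$$S=\lim_{R\to\infty}\int_{r<R}d^2r\,\Big(\frac{r^2}{2}-1\Big)\,\delta\rho(r). \tag{3}$$

Leinaas [6] asked whether (1) and (3) agree. He pointed out that the spin on the sphere need not be local, since a change of order $1/N$ in the charge would imitate it.

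Much has been learned since. For Laughlin's quasi-hole the agreement follows from a plasma sum rule, provided the plasma screens [8–10]. For other liquids, (1) is the value expected from effective and conformal field theory [11–13]. Nardin, Ardonne and Mazza [14] related (3) to the statistics of general quasi-particles, again assuming screening (see also [15]). At $m=3$ they found numerically the planar spin $-2/3$ for Jain's quasi-electron, but $-1/3$ for Laughlin's. Agreement between the two definitions is thus not automatic.

My purpose is to derive it from the energy gap, for both signs of the charge. The method is quasi-adiabatic flux insertion, which was developed for lattice systems [16–19]. In a Landau level there is an additional feature. Inserted flux drives the liquid outwards and shears it, and the shear transports angular momentum.

## 2 Gapped liquids on the sphere

Let $N_\phi=2s$, so that the sphere has radius $\sqrt s$. With polar angles $\eta,\phi$ and $z=\tan(\eta/2)e^{i\phi}$, the lowest Landau level has orthonormal orbitals $e_j\propto z^j$, $0\le j\le 2s$. The coherent state at the point $x$ has components

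$$\varphi_x(j)=\binom{2s}{j}^{1/2}\bar z^{\,j}\,(1+|z|^2)^{-s}.$$

These states resolve the identity with the measure $dx=(2s+1)\,d\Omega/4\pi$. The formula also makes sense for real $j$. With $\lambda_\pm=s\mp(s+1)\cos\eta$, the Beta integral gives

$$\int dx\,|\varphi_x(j)|^2=1,\qquad \int dx\,\lambda_+|\varphi_x(j)|^2=j,\qquad \lambda_++\lambda_-=2s. \tag{4}$$

I write $c(f)$ for the annihilator of the orbital $f$, and put $c_j=c(e_j)$, $\psi_x=c(\varphi_x)$ and $\rho(x)=\psi_x^*\psi_x$. Rotating the north pole to $x$ turns $e_a$ and $c_a$ into $e_{x,a}$ and $c_{x,a}$. For a one-particle operator $X$, I put $\hat X=\sum X_{ij}c_i^*c_j$. A one-particle unitary $u$ induces a unitary $\tilde u$ in Fock space.

The Hamiltonian is $H=\int dx\,h_x$. Here $h_x$ is the rotated copy of a Hermitian polynomial in a fixed number of the $c_a,c_a^*$. This polynomial conserves particle number and $L_z$, and its coefficients are bounded uniformly in $s$. Any finite set of two-body or many-body pseudopotentials has this form. The only further assumption is the following.

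**Gap condition.** *Along a sequence with $s\to\infty$ and $N/N_\phi\to\nu\in(0,1)$, the $N$-electron ground state $\Psi$ is non-degenerate, with a gap of at least $\gamma>0$.*

The state $\Psi$ is then rotationally invariant, with density $\bar n=N/(2s+1)$. Brackets without a subscript refer to $\Psi$, and $\langle B;A\rangle=\langle BA\rangle-\langle B\rangle\langle A\rangle$.

Let $d_{xy}$ be one plus the geodesic distance, and let $r_x$ be one plus the distance to the nearer pole. A quantity is $O(r^{-\infty})$ if it is bounded by $C_pr^{-p}$ for every $p$, uniformly in $s$ and in all positions. For a number-conserving operator $A$, define

$$\ell_A(y)=\|[A,\psi_y]\|+\|[A,\psi_y^*]\|,\qquad \|A\|_{x,p}=\|A\|+\sup_y d_{xy}^{\,p}\,\ell_A(y).$$

I call $A$ *local at $x$* if all these norms are bounded uniformly. Each estimate below depends on $A$ through one of these norms.

A normalized eigenstate $\Phi$ of particle number and $L_z$ is called *localized* if

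$$\langle A\rangle_\Phi=\langle A\rangle+O(r_x^{-\infty})\quad\text{for all $A$ local at $x$.} \tag{5}$$

Such a state differs from the liquid only by two objects sitting at the poles. Their charges and spins are

$$Q_\pm=\int_\pm dx\,\big(\langle\rho\rangle_\Phi-\bar n\big),\qquad S_\pm=\int_\pm dx\,\lambda_\pm\big(\langle\rho\rangle_\Phi-\bar n\big), \tag{6}$$

where $\pm$ denotes the northern and southern hemispheres. Near the pole $\lambda_\pm\to r^2/2-1$, so (6) is the finite-size form of (3). By (5), these numbers are bounded, and the region $r>R$ contributes only $O(R^{-\infty})$.

The two results to be derived are these.

**A.** *Under the gap condition there is a number $\sigma=N/N_\phi+O(1/N)$ with the following property. Fix an integer $k\ge1$, and let $\Phi$ be a localized state in which the last $k$ orbitals are empty. Insertion of $k$ flux quanta turns it into a localized state $\Phi'$ with*

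$$Q'_\pm=Q_\pm\mp k\sigma,\qquad S'_\pm=S_\pm\pm kQ_\pm\pm\frac k2(N-\sigma N_\phi)-\frac{k^2}{2}\sigma, \tag{7}$$

*up to $O(N^{-\infty})$. In particular, there is a localized state with a quasi-hole and a quasi-electron whose charges are $\mp\sigma$ and whose local spins (6) are given by (1), to the same accuracy.*

**B.** *Let $m\geq3$ be odd and $N_\phi=m(N-1)$, and let $H$ be a sum of the pseudopotentials $V_1,V_3,\dots,V_{m-2}$ with positive coefficients. If the gap condition holds, then $\sigma=1/m+O(N^{-\infty})$.*

For $m=3$ the gap condition is a theorem. With unit coefficient for each pair projector, the gap above the Laughlin state is at least $1/25$ for all sufficiently large $N$ [20] (see also [21]).

## 3 Locality in the lowest Landau level

The estimates in this section are Landau level versions of standard results on propagation and clustering [22, 23]. I derive them in the form needed later. Throughout, $A$ is local at $x$.

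For a Hermitian one-particle operator $X$ we have

$$[\hat X,A]=\int dy\,\big([\psi_y^*,A]\,c(X\varphi_y)+c^*(X\varphi_y)\,[\psi_y,A]\big).$$

A unitary can be written $u=e^{iX}$ with $|X|\le\frac\pi2|u-1|$. Therefore

$$\|[\hat X,A]\|\le\int dy\,\|X\varphi_y\|\,\ell_A(y),\qquad \|\tilde uA\tilde u^*-A\|\le\frac\pi2\int dy\,\|(u-1)\varphi_y\|\,\ell_A(y). \tag{8}$$

If the kernel $\langle\varphi_y,u\varphi_{y'}\rangle$ is $O(d_{yy'}^{-\infty})$, conjugation by $\tilde u$ preserves locality. This follows by expanding $u^*\varphi_y$ in coherent states.

Next let $B$ be local at $y$, and put $d=d_{xy}$. The probabilities $|\langle e_{x,a},\varphi_{y'}\rangle|^2$ form a binomial distribution in $a$. Its mean lies between $1/5$ and $1/2$ of the squared distance from $x$ to $y'$. Put $M=d^2/100$ and expand $c_{x,a}$ in the fields $\psi_{y'}$. The commutators of $A$ with the modes $a>M$ then have a total norm $O(d^{-\infty})$. The same holds for the commutators of $B$ with the modes $a\le M$.

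Average $A$ over conjugation by the unitaries $c_{x,a}+c_{x,a}^*$ and $i(c_{x,a}-c_{x,a}^*)$ with $a>M$. The result $A'$ is an even operator built from the modes $a\le M$, and $\|A-A'\|=O(d^{-\infty})$. Treat $B$ in the same way, using the modes $a\le M$. Since $A'$ and $B'$ commute, $\|[A,B]\|=O(d^{-\infty})$. The function $\ell_{[A,B]}$ is bounded both by $4\|[A,B]\|$ and by $2\|A\|\ell_B+2\|B\|\ell_A$. Taking the geometric mean shows that

$$[A,B]=O(d_{xy}^{-\infty})\times(\text{an operator local at }x). \tag{9}$$

Now consider $A(t)=e^{iHt}Ae^{-iHt}$. The commutator $[H,\psi_y]$ is a superposition of monomials of bounded degree in the fields, with Gaussian weights centred at $y$. Differentiating $[A,\psi_y(-t)]$ and using the Leibniz rule gives, for $t\ge 0$,

$$\ell_{A(t)}(y)\le\ell_A(y)+C\int_0^t d\tau\int dy'\,e^{-c\,d_{yy'}^2}\,\ell_{A(\tau)}(y').$$

Negative times are similar. Thus $\sup_{y'}e^{d_{xy'}}\ell_{A(t)}(y')$ grows at most by a factor $e^{C|t|}$. Apply this to $A'$, for which the supremum is initially at most $Ce^{d/2}$. We get $\ell_{A(t)}(y)\le Ce^{C|t|-d/2}+O(d^{-\infty})$. Together with the trivial bound $4\|A\|$, this shows that $\|A(t)\|_{x,p}\le C_p(1+|t|)^p$.

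The gap enters through a filter. Choose $W(t)$ such that $\int W(t)e^{iEt}dt$ is smooth, vanishes for $E\le0$ and equals $1/E$ for $E\ge\gamma$. All moments of $|W|$ are finite, so the map

$$\mathcal J(A)=\int dt\,W(t)A(t)$$

preserves locality. Let $G$ be the inverse of $H-E_0$ on the excited $N$-electron states, with $G\Psi=0$. Then $\mathcal J(A)\Psi=GA\Psi$ and $\mathcal J(A)^*\Psi=0$. Hence

$$\langle B\,G\,A\rangle=\langle[B,\mathcal J(A)]\rangle,\qquad \langle B;A\rangle=\langle[B,\mathcal J([H,A])]\rangle. \tag{10}$$

Both expressions are $O(d^{-\infty})$ if $B$ is local at distance $d$ from $x$. The same is true if $B$ is a product of a bounded number of fields, all at distance at least $d$.

## 4 Insertion of flux

The flux should be inserted by exponentiating the azimuthal angle, which is only defined locally. Let $v(\phi)$ be smooth, real, odd and $2\pi$-periodic, with $v(\phi)=\phi$ for $|\phi|\le\pi/2$. For $A$ local at $x$, define

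$$\hat\Theta_x=\int dy\,v(\phi_y-\phi_x)\,\rho(y),\qquad A^t=e^{-it\hat\Theta_x}A\,e^{it\hat\Theta_x},\qquad |t|\le k.$$

I say that $y$ is *near* $x$ if $d_{xy}\le r_x/10$. Four properties of this twisting are needed.

(i) Since $|v(\phi_y-\phi_x)|\le Cd_{xy}/r_x$, Eq. (9) shows that $[\hat\Theta_x,A]$ is $1/r_x$ times an operator local at $x$.

(ii) The kernel of $\Theta_x$ has a uniform Gaussian bound. The kernel of $e^{it\Theta_x}$ therefore decays exponentially, and twisting preserves locality.

(iii) Let $y$ be near $x$. Up to a multiple of the number operator, $\hat\Theta_x-\hat\Theta_y$ involves only densities at distance at least $cr_x$ from $y$. By (9) and Duhamel's formula, an operator local at $y$ can be twisted with either $\Theta_x$ or $\Theta_y$, with an error $O(r_x^{-\infty})$.

(iv) The twisting shifts the index $j$. To make this precise, put $r=r_y$ and $j_y=s(1-\cos\eta_y)$. Call $f$ a *packet at $y$* if

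$$f(j)=e^{-ij\phi_y}\,r^{-1/2}\,\xi\big((j-j_y)/r\big),$$

with $\xi$ in a bounded set of Schwartz functions. By Stirling's formula, $\varphi_y$ is a packet up to $O(r^{-\infty})$. For $y$ near $x$, with the branch of $\phi_y$ close to $\phi_x$, I claim that

$$e^{it\Theta_x}f=e^{-it\phi_x}f(\,\cdot-t)+O(r^{-\infty}). \tag{11}$$

Take $\phi_x=0$. By Duhamel's formula it is enough to show that $\Theta_xf=i\partial_jf+O(r^{-\infty})$ for packets. With $v=\sum_lv_le^{il\phi}$, the matrix elements are $\langle e_j,\Theta_xe_{j-l}\rangle=v_l\,\mu_j(l)$, where

$$\mu_j(l)=\frac{\Gamma(j-\frac l2+1)\,\Gamma(2s-j+\frac l2+1)}{[\,j!\,(2s-j)!\,(j-l)!\,(2s-j+l)!\,]^{1/2}}\le1 .$$

Only $|j-j_y|\le r^{3/2}$ and $|l|\le r$ matter. In this range $|\partial_l^p\mu_j|\le C_pr^{-p}$, and also $\mu_j(0)=1$ and $\mu_j'(0)=0$.

In $\sum_lv_l\mu_j(l)f(j-l)$, expand $\mu_j(l)\,\xi((j-l-j_y)/r)$ in powers of $l$. The power $l^p$ produces the factor $(-i)^pv^{(p)}(\phi_y)$, which vanishes for $p\ge2$. The first two terms give $i\partial_jf$, and the remainder at order $p$ is $O(r^{-p})$. This proves (11).

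The twisting alone would excite the liquid. Following [16–19], I correct it with the operators

$$\kappa_y=-\mathcal J([h_y,\hat\Theta_y])+\text{h.c.},\qquad \delta A=-i\Big[\hat\Theta_x+\int dy\,\kappa_y\,,\,A\Big].$$

By (i), $r_y\kappa_y$ is local at $y$. Using (9) and $r_x\le d_{xy}r_y$, we obtain the first of the two properties

$$r_x\,\delta A\ \text{is local at }x,\qquad \langle\delta A\rangle=O(r_x^{-\infty}). \tag{12}$$

For the second, replace $\Theta_y$ by $\Theta_x$ in every $\kappa_y$. This changes $\delta A$ by $O(r_x^{-\infty})$, using (iii) for $y$ near $x$ and (9) for the other $y$. After the replacement, $\delta A$ is a commutator with $\hat\Theta_x-(\mathcal J([H,\hat\Theta_x])+\text{h.c.})$. This Hermitian operator has $\Psi$ as an eigenvector, so the expectation value vanishes.

Now average $\kappa_y^t$ over independent phase rotations of the last $k$ orbitals, and call the result $\bar\kappa_y(t)$. It is still local at $y$, and by (8) it differs from $\kappa_y^t$ by $O(r_y^{-\infty})$. Define the evolution

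$$\dot\Phi_t=iK(t)\Phi_t,\qquad K(t)=\int dy\,\bar\kappa_y(t),\qquad \Phi_0=\Phi .$$

The contribution to $K(t)$ from each circle of latitude conserves particle number and $L_z$. It also keeps the last $k$ orbitals empty. I write $\langle\ \rangle_t$ for expectation values in $\Phi_t$.

For $y$ near $x$, property (iii) gives $[\bar\kappa_y(t),A^t]=[\kappa_y,A]^t+O(r_x^{-\infty})$. The other $y$ contribute $O(r_x^{-\infty})$ to the integral of either commutator, by (ii) and (9). With (12) we therefore have

$$\frac{d}{dt}\big(\langle A^t\rangle_t-\langle A\rangle\big)=\langle(\delta A)^t\rangle_t-\langle\delta A\rangle+O(r_x^{-\infty}).$$

Suppose that $\langle A^t\rangle_t-\langle A\rangle=O(r_x^{-p})$ for all local $A$, which is trivially true for $p=0$. Applied to $r_x\delta A$, this makes the right-hand side $O(r_x^{-p-1})$. The initial value is $O(r_x^{-\infty})$ by (5), so the estimate holds with $p+1$ in place of $p$. By induction,

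$$\langle A^t\rangle_t=\langle A\rangle+O(r_x^{-\infty}),\qquad 0\le t\le k. \tag{13}$$

Finally, let $U$ be the cyclic shift $e_j\mapsto e_{j+1}$, and put $\Phi'=\tilde U^k\Phi_k$. Only empty orbitals wrap around, so $\Phi'$ is an eigenstate of $L_z$. By (11), $e^{-ik\Theta_x}$ and $e^{ik\phi_x}U^{-k}$ agree up to $O(r_x^{-\infty})$ on coherent states near $x$. Then (8) gives $\tilde U^{-k}A\tilde U^k=A^k+O(r_x^{-\infty})$, where $A^k$ is the twisted operator at $t=k$. By (13), the state $\Phi'$ is localized.

## 5 Transport of charge and spin

The details of the two cores are not known, and they will not be needed. It is enough to follow what crosses the equator. In this section and the next, $\simeq$ denotes equality up to $O(s^{-\infty})$.

The quantities (6) are excess expectation values of the operators $\hat g=\sum_jg(j)c_j^*c_j$, with $g$ equal to one of the functions

$$\chi_\pm(j)=\int_\pm dx\,|\varphi_x(j)|^2,\qquad g_\pm(j)=\int_\pm dx\,\lambda_\pm|\varphi_x(j)|^2 .$$

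By (4), an exponentially small modification makes these functions exactly affine on each side of the interval $I=[3s/4,5s/4]$. On the northern side $(\chi_+,g_+,\chi_-,g_-)=(1,j,0,0)$, and on the southern side it is $(0,0,1,2s-j)$. Stirling's formula gives $|g^{(p)}|\le C_ps^{1-p/2}$.

Let $g$ be any function that is affine on each side of $I$ and obeys these bounds. Cut it off outside $[-s,3s]$ and take the Fourier transform. This writes $g(j)$ as a superposition of rotations by angles of order $s^{-1/2}$. The operator $A_y=c^*(g\varphi_y)\psi_y$ is therefore local at $y$, up to a fixed power of $s$, and $\hat g=\int dy\,A_y$.

Let $\mathcal B$ be the belt $|\cos\eta|\le\frac12$, where $r_y$ is of order $\sqrt s$. There $g\varphi_y/s$ is a packet. Put $g_t=g(\cdot+t)$ and

$$\Delta_g(t)=\langle\hat g_t\rangle_t-\langle\hat g\rangle .$$

For $g=\chi_\pm$ and $g=g_\pm$, this interpolates between the values (6) for $\Phi$ at $t=0$ and for $\Phi'$ at $t=k$.

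Suppose first that $g$ vanishes outside $I$. By (11), for $y\in\mathcal B$,

$$A_y^t\simeq c^*\big((g\varphi_y)(\cdot+t)\big)\,c\big(\varphi_y(\cdot+t)\big).$$

Integration over the azimuth makes this diagonal in $j$, and (4) then gives $\int_{\mathcal B}dy\,A_y^t\simeq\hat g_t$. By (13),

$$\Delta_g(t)\simeq0\qquad\text{if $g$ vanishes outside $I$.} \tag{14}$$

For general $g$ we need the commutator $[\hat g_t,K(t)]$. The part of $K(t)$ north of $\mathcal B$ commutes with $\hat g_t$ whenever $g$ is affine everywhere. We may therefore subtract the affine function that $g_t$ equals on the northern side. What remains is negligible by (8). The southern cap is treated in the same way.

For $y\in\mathcal B$, Eq. (11) shows that $e^{it\Theta_y}g_te^{-it\Theta_y}-g$ is $O(s^{-\infty})$ on coherent states near $y$. By (8), $[\hat g_t,\bar\kappa_y(t)]\simeq[\hat g,\kappa_y]^t$, and (13) applies to this operator. We conclude that

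$$\dot\Delta_g\simeq\Delta_{g'}+b(g),\qquad b(g)=\bar n\sum_{j=0}^{2s}g'(j)+\int_{\mathcal B}dy\,\langle i[\hat g,\kappa_y]\rangle . \tag{15}$$

The linear functional $b$ refers only to the ground state. It does not depend on $t$, $k$ or $\Phi$.

Define $\sigma=-b(\chi_+)$. Since $b(1)=0$, we have $b(\chi_-)=\sigma$. The functions $\chi_\pm'$ and $g_\pm'\mp\chi_\pm$ vanish outside $I$, so (14) and (15) give

$$\dot\Delta_{\chi_\pm}\simeq\mp\sigma,\qquad \dot\Delta_{g_\pm}\simeq\pm\Delta_{\chi_\pm}+b(g_\pm). \tag{16}$$

Thus $\sigma$ is the charge transported per flux quantum, which is the Hall conductance of the finite sphere.

Rotational invariance fixes the two remaining constants. A rotation by $\pi$ about an equatorial axis sends $j$ to $2s-j$ and reverses the sign of $\kappa$, because $v$ is odd. Hence $b(g_-)=-b(g_+)$. For the function $g(j)=j$ we have $b=N$, since $\Psi$ is an eigenstate of $L_z$. Finally, (4) gives $j=g_+-g_-+2s\chi_-$. It follows that

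$$b(g_\pm)\simeq\pm\tfrac12(N-\sigma N_\phi).$$

Integrating (16) from $0$ to $k$ now gives (7).

It remains to supply an initial state. For $k=1$ take

$$\Phi=(1-\bar n)^{-1/2}\,(1-c_{2s}^*c_{2s})\,\Psi .$$

The projector is local at the south pole. By (9) and (10), $\Phi$ is localized and $Q_+\simeq S_+\simeq0$. The projection changes neither the particle number nor $L_z$, so $Q_-\simeq S_-\simeq0$ as well. Eq. (7) then reduces to (1). Since the charges and spins of a localized state are bounded, $N-\sigma N_\phi$ is bounded. This completes the derivation of **A**.

For larger $k$ one can project onto the most probable occupation pattern of the last $k$ orbitals and remove the electrons found there. The probability is at least $2^{-k}$, so the same argument gives a localized state with $Q_+\simeq S_+\simeq0$. There is consequently a $k$-fold quasi-hole for every $k$, with spin

$$S^{(k)}=\frac k2(N-\sigma N_\phi)-\frac{k^2}{2}\sigma . \tag{17}$$

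## 6 The charge in the Laughlin liquid

An error of order $1/N$ in $\sigma$ would change the spins (1) by a finite amount. I now show that there is no such error for the Hamiltonians in **B**. Here $\Psi\propto\prod_{i<j}(z_i-z_j)^m$ and $E_0=0$. Every term of $h_y$ ends in a pair $c_{y,a}c_{y,b}$ with $a+b<m$, and all such pairs annihilate $\Psi$.

For $x\in\mathcal B$ put

$$\hat F=\int dy\,\log|z_y|\,\rho(y),\qquad \hat Z_x=\hat F+i\hat\Theta_x=\int dy\,w_x(y)\,\rho(y).$$

The function $w_x$ equals $\log z-i\phi_x$ in a wedge around $x$, so it is holomorphic there. Let $y$ be near $x$, let $a<m$, and evaluate $\langle e_{y,a},w_xf\rangle$ for an arbitrary orbital $f$ in a stereographic coordinate centred at $y$. The region outside a small fixed cap contributes an exponentially small amount. Inside the cap, the angular integral selects the Taylor coefficient of order $a$ of $w_xf$. Therefore

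$$[c_{y,a},\hat Z_x]\simeq w_x(y)\,c_{y,a}+\sum_{a'<a}\beta_{aa'}c_{y,a'},\qquad h_y\hat Z_x\Psi\simeq0, \tag{18}$$

with bounded coefficients $\beta_{aa'}$. The second relation follows from the first.

For $y\in\mathcal B$ we thus have $\kappa_y\Psi=-Gh_y\hat\Theta_y\Psi\simeq-iGh_y\hat F\Psi$, and so

$$\int_{\mathcal B}dy\,\langle i[\hat\chi_+,\kappa_y]\rangle\simeq2\,\mathrm{Re}\int_{\mathcal B}dy\,\langle\hat\chi_+G\,[h_y,\hat F]\rangle\simeq2\langle\hat\chi_+;\hat F\rangle . \tag{19}$$

In the last step the integral was extended to the whole sphere, where $\int dy\,h_y=H$. This is allowed by (8) and (10), because $\chi_+$ is constant on each side of $I$ and $[h_y,\hat F]$ is local up to a factor $\log s$.

Now regard $|\Psi|^2$ as a classical probability distribution, and put $Y=\sum_i\log|z_i|^2$. Let $D(y)$ and $D_2(y_1,y_2)$ be the covariances of $Y$ with the density and with the density of distinct pairs. Then

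$$D(y)=\bar n\log|z_y|^2+2\langle\psi_y^*\hat F\psi_y\rangle-2\bar n\langle\hat F\rangle .$$

The operator $F$ is diagonal in $j$. Differentiating the first identity in (4) shows that $\partial_j\log|\varphi_y(j)|^2=\log|z_y|^2-2F(j)$. Commuting $\hat F$ to the right therefore gives

$$D(y)=2\langle\rho(y);\hat F\rangle+\bar n\sum_j\partial_j|\varphi_y(j)|^2 .$$

Comparing with (15) and (19), we find

$$\int_+dy\,D(y)\simeq-\sigma . \tag{20}$$

The left-hand side is the charge induced by a weak test charge in the plasma. It can be found by adapting the usual derivation of the Stillinger–Lovett rule from clustering [24]. Here the clustering is supplied by (10).

Take $x$ on the equator, and let $y_1,y_2$ satisfy $d_{xy_i}\le r_x/20$. Put $B=\psi_{y_1}^*\psi_{y_2}^*\psi_{y_2}\psi_{y_1}$. By (18) with $a=0$, the classical covariance of the pair density with $\sum_iw_x(z_i)$ equals, up to $O(s^{-\infty})$,

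$$\langle B;\hat Z_x\rangle=\int dy\,\langle B\,G\,[h_y,\hat Z_x]\rangle .$$

The integrand is negligible by (18) when $y$ is near $x$, and by (10) otherwise. Taking the real part gives $D_2(y_1,y_2)\simeq0$. The same argument gives $D(y_1)\simeq0$. The second derivatives of $D$ near $x$ are bounded by a power of $s$, so the gradient of $D$ at $x$ is negligible too.

For $d_{xy}>r_x/20$, let $\rho_2^T$ and $\rho_3^T$ denote the truncated correlation functions. We have the identity

$$D_2(x,y)-\bar nD(x)-\bar nD(y)=\rho_2^T(x,y)\log|z_xz_y|^2+\int dy'\,\rho_3^T(x,y,y')\log|z_{y'}|^2 .$$

For every $y'$, at least one of $x$ and $y$ is at distance of order $\sqrt s$ from both other points. Hence both truncated functions are $O(s^{-\infty})$, by (10). Combining the two ranges of $y$,

$$D_2(x,y)=\bar nD(y)+O(s^{-\infty})\big(1+\big|\log|z_y|\big|\big)\qquad\text{for all }y. \tag{21}$$

Finally, consider the weight

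$$e^{\epsilon Y}\prod_{i<j}|z_i-z_j|^{2m}\prod_i(1+|z_i|^2)^{-2s}.$$

Differentiate its one-particle density with respect to $z=z_x$, and then with respect to $\epsilon$ at $\epsilon=0$. This gives the exact equation

$$\partial_zD(x)+\frac{2s\bar z}{1+|z|^2}\,D(x)=\frac{\bar n}{z}+m\int dy\,\frac{D_2(x,y)}{z-z_y}.$$

The left-hand side is negligible. On the right we insert (21). Since $D$ is axially symmetric and $|z|=1$, the integral becomes $(\bar n/z)\int_+dy\,D(y)$. Thus $\int_+dy\,D\simeq-1/m$, and (20) gives **B**.

## 7 From the sphere to the plane

Let $s\to\infty$, keeping one of the poles fixed. Along a subsequence the expectation values of all polynomials in the fields converge, and they define a state of the planar Landau level. The estimate (5) is uniform in $s$. The excess density of the planar state therefore decays faster than any power, and by dominated convergence the limit of the spin (6) is the planar spin (3).

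For the $V_1$ model at filling $1/3$, results **A** and **B** and the gap theorem [20] leave no hypothesis. The planar liquid has localized quasi-particles with

$$Q_{qh}=-\tfrac13,\quad S_{qh}=\tfrac13,\qquad Q_{qe}=\tfrac13,\quad S_{qe}=-\tfrac23 . \tag{22}$$

These are the values found on the sphere. The quasi-hole spin is the one suggested by the Monte Carlo data quoted in [6], and the quasi-electron spin is the one found numerically for Jain's wave function in [14]. The possibility that the spin only reflects a renormalized charge is excluded by **B**. For $m\ge5$ the values $\pm\frac12-\frac1{2m}$ follow whenever the corresponding Hamiltonian is gapped.

For every liquid that satisfies the gap condition, Abelian or not, the planar quasi-particles have charges $\mp\nu$, and

$$\tfrac12(S_{qh}+S_{qe})=-\frac{\nu}{2}. \tag{23}$$

The statistics parameter of a quasi-particle created by one flux quantum is $\theta=-\pi\nu$, in the sign convention of (2). I take this value from earlier work [2, 18, 19] and have not derived it again. With it, (23) is the generalized spin-statistics relation, now satisfied by local spins in the plane.

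Eq. (7) also applies when flux is added to a localized quasi-particle of any other type. If this has charge $Q$ and spin $S$, the composite has spin $S+S^{(k)}+kQ$. The last term is the Aharonov–Bohm phase of the charge around the flux, in units of $2\pi$, as the relation of [14] requires.

Let me end with the limits of the argument. The states constructed here are those of Laughlin's flux-insertion picture. I have not shown that they coincide with particular trial functions or with energy eigenstates. Long-range Coulomb forces are also not covered.

There is one further question. For a general liquid with $N_\phi=N/\nu-\mathcal S$, Eq. (1) gives the planar spins $\pm\nu\mathcal S/2-\nu/2$ precisely when $\sigma=\nu+o(1/N)$. This is what one expects from the quantization of the Hall conductance, which has been proved on lattices under additional topological assumptions [17, 18, 25]. Outside the Laughlin series I have shown only that $\sigma=\nu+O(1/N)$. It would be interesting to know whether the gap alone always supplies the stronger estimate.

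## References

1. R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).
2. D. Arovas, J. R. Schrieffer and F. Wilczek, Phys. Rev. Lett. **53**, 722 (1984).
3. F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).
4. D. Li, Phys. Lett. A **169**, 82 (1992).
5. T. Einarsson, S. L. Sondhi, S. M. Girvin and D. P. Arovas, Nucl. Phys. B **441**, 515 (1995).
6. J. M. Leinaas, *Spin and statistics for quantum Hall quasi-particles*, arXiv:cond-mat/9903329.
7. S. L. Sondhi and S. A. Kivelson, Phys. Rev. B **46**, 13319 (1992).
8. L. Šamaj, J. Stat. Phys. **128**, 1415 (2007).
9. T. Can, Y. H. Chiu, M. Laskin and P. Wiegmann, Phys. Rev. Lett. **117**, 266803 (2016).
10. T. Comparin, A. Opler, E. Macaluso, A. Biella, A. P. Polychronakos and L. Mazza, Phys. Rev. B **105**, 085125 (2022).
11. X. G. Wen and A. Zee, Phys. Rev. Lett. **69**, 953 (1992).
12. N. Read, arXiv:0807.3107.
13. A. Gromov, Phys. Rev. B **94**, 085116 (2016).
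14. A. Nardin, E. Ardonne and L. Mazza, *Spin-statistics relation for quantum Hall states*, arXiv:2211.07788.
15. H. Q. Trung, Y. Wang and B. Yang, Phys. Rev. B **107**, L201301 (2023).
16. M. B. Hastings and X. G. Wen, Phys. Rev. B **72**, 045141 (2005).
17. M. B. Hastings and S. Michalakis, Commun. Math. Phys. **334**, 433 (2015).
18. S. Bachmann, A. Bols, W. De Roeck and M. Fraas, arXiv:1910.04908.
19. A. Kapustin and N. Sopenko, arXiv:2006.14151.
20. OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026), github.com/openai/math.
21. M. G. Scheer and E. Khalaf, arXiv:2610.18854.
22. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
23. S. Bachmann and G. De Nittis, arXiv:2406.15670.
24. Ph. A. Martin, Rev. Mod. Phys. **60**, 1075 (1988).
25. A. Drouot, arXiv:2612.10740.
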